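\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{corlette}{Corlette's theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\mdr}{\mathcal{M}_{\mathrm{DR}}(X/S,n)}

\begin{document}

\title{Nonabelian $(p,p)$ classes and a closed one-form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Katzarkov and Pantev: over a
projective base, a horizontal family of local systems which underlies a
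complex variation of Hodge structures on one fiber does so on every
fiber. The proof uses Corlette's theorem on pluriharmonic metrics, one
integration by parts, and the homotopy invariance of cohomology.
\end{abstract}

\tableofcontents

\section{Introduction}

Katzarkov and Pantev \cite{KP} found a nonabelian counterpart of
Griffiths' theorem on the Hodge type of a horizontal section. We show
that their result has a proof of the same shape as the abelian one, so
we describe the abelian proof first.

\subsection{The abelian model}\label{ssec-abelian}

Let $f:X\to S$ be a smooth morphism of smooth connected projective
varieties. By \cite[Theorem~7.1]{Gr}, a section of $R^{2p}f_{*}\bbc$
which has type $(p,p)$ at one point has type $(p,p)$ everywhere. In this
geometric situation one can argue in three steps.

\begin{enumerate}
\item[(i)] The section is induced by a class $c\in H^{2p}(X,\bbc)$
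\cite{De}.
\item[(ii)] The class $\eta(c)=\sum(k-l)\,c^{k,l}$ is compatible with
restriction to the fibers, and it vanishes on $X_{s}$ exactly when
$c|_{X_{s}}$ has type $(p,p)$.
\item[(iii)] A cohomology class on $X$ which vanishes on one fiber
vanishes on all of them, because $f$ is a fiber bundle.
\end{enumerate}

\subsection{Statement of the main theorem}

In the nonabelian setting cohomology classes become local systems. The
$(p,p)$ classes become the local systems which underlie a polarized
complex variation of Hodge structures ($\bbc$VHS). The sheaf
$R^{2p}f_{*}\bbc$ becomes the stack $\mdr\to S$ of rank $n$ local
systems on the fibers, with Simpson's nonabelian Gauss--Manin connection
\cite[Section~8]{Si2}.

\begin{thm}[{\cite[Theorem~1]{KP}}]\label{thm-main}
Let $S$ be a connected projective variety, $f:X\to S$ a smooth projective
morphism with connected fibers, and $a:S\to\mdr$ a horizontal algebraic
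section. If $a(o)$ underlies a $\bbc$VHS for one point $o\in S$, then so
does $a(s)$ for every $s\in S$.
\end{thm}

A path $\gamma$ in $S$ from $o$ to $s$ transports a local system $L$ on
$X_{o}$ to a local system $L^{\gamma}$ on $X_{s}$, and a horizontal
section satisfies $a(s)\cong a(o)^{\gamma}$ (see Section~\ref{sec-GM}).
We deduce Theorem~\ref{thm-main} from the following statement, whose
extra generality costs nothing.

\begin{thm}\label{thm-orbit}
Let $f$ be as above, with $S$ smooth. Let $L$ be a local system on $X_{o}$
whose isomorphism class has finite orbit under $\pi_{1}(S,o)$. If $L$
underlies a $\bbc$VHS, then so does $L^{\gamma}$ for every path $\gamma$
starting at $o$.
\end{thm}

The proof follows the steps of Section~\ref{ssec-abelian}. For (i), we
realize $L$, after a base change, as a direct summand of $W|_{X_{o}}$
with $W$ a semisimple local system on $X$. For (ii), a pluriharmonic
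metric on $W$ with Higgs field $\theta$ gives a closed $\End W$-valued
one-form
\[
\varphi=\theta-\theta^{*},
\]
and we check that a semisimple local system underlies a $\bbc$VHS exactly
when its form $\varphi$ is exact. Step (iii) is unchanged.

\begin{ex}
Let $W$ have rank one, a case also treated separately in
\cite[Section~1.2]{KP}. Then $\theta$ is an ordinary holomorphic one-form
on $X$. The restriction $W|_{X_{s}}$ underlies a $\bbc$VHS if and only if
it is unitary, that is, if and only if $\theta|_{X_{s}}=0$. By the Hodge
decomposition this says that the closed form $\theta-\bar{\theta}$ is
exact on $X_{s}$, a condition independent of $s$. In higher rank $\theta$
need not vanish on a $\bbc$VHS, but the exactness condition survives.
\end{ex}

Let us compare this with the earlier proofs. The argument of \cite{KP}
studies the Euler vector field on the moduli stack of Higgs bundles. It
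uses tangent stacks, Simpson's direct image and formality theorems, a
reduction to families of curves, and a logarithmic rigidification at the
singular points of the stack. Jost and Zuo \cite{JZ} treat Zariski dense
representations of $\pi_{1}(X)$ in almost simple groups, using the
$\bbc^{\times}$-action and harmonic maps to buildings. Esnault and Kerz
\cite{EK}, building on \cite{LL}, treat variations with an integral
structure in quasi-projective families. They extend the local system
over a finite cover by way of profinite completions, and then use the
$\bbc^{\times}$-action. Under their hypotheses, \cite{JZ} and \cite{EK}
also obtain a variation on the total space, which we do not discuss.

The shortest route to Theorem~\ref{thm-main} that we can extract from
this literature is the following. One extends the local system to the
total space, rescales its Higgs field by $t$, and notes that the old and
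new local systems are isomorphic on one fiber, hence on all (compare
\cite[Section~1.3]{HSYZ}). This rests on an extension theorem, on the
correspondence between local systems and Higgs bundles, and on Simpson's
description of the $\bbc^{\times}$-fixed points. We quote none of these.
Asking only for a direct summand removes the obstruction in the extension
problem. Differentiating at $t=1$ replaces the other two inputs by a
linear equation $DQ=\varphi$ on a fixed flat bundle.

What we claim as new is this route, and its ingredients have precedents.
The idea of detecting $(p,p)$ classes by the Euler vector field, and of
proving that this field is horizontal, is due to Katzarkov and Pantev.
The form $i\varphi$ generates Hitchin's circle action \cite{Hi}; see for
instance \cite[Appendix~B]{Da}. The exactness criterion is an
infinitesimal version of \cite[Lemma~4.1]{Si1} and is close to Spinaci's
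description of the critical points of the energy \cite[Section~4]{Sp}.
We prove it directly, by a standard integration by parts. Extending a
representation through a finite dimensional quotient of the group algebra
is a device familiar from proofs of Ado's theorem; compare \cite{HM}, and
\cite{Pe} for an arithmetic analogue.

Sections~\ref{sec-prelim} and~\ref{sec-GM} collect the definitions and
three elementary lemmas. Section~\ref{sec-main} proves the exactness
criterion, then the theorem for summands of a local system on $X$, and
then the general case.

\subsection{Notation and terminology}

Manifolds are connected. We identify a local system with its monodromy
representation and with the corresponding $C^{\infty}$ complex vector
bundle with flat connection $D$. A connection and its extensions to
associated bundles and to bundle-valued forms are denoted by the same
letter. An endomorphism-valued form is called self-adjoint if its values
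on real tangent vectors are self-adjoint.

\section{Preliminaries on flat bundles}\label{sec-prelim}

\subsection{Pluriharmonic metrics}

Let $(V,D)$ be a flat bundle on a complex manifold $Y$. A Hermitian metric
$h$ on $V$ gives a unique decomposition $D=\nabla+\psi$, where
$\nabla=\partial+\delbar$ is a unitary connection and $\psi$ is a
self-adjoint one-form. Let $\theta$ be the $(1,0)$-part of $\psi$, and put
\[
\psi=\theta+\theta^{*},\qquad \varphi=\theta-\theta^{*}.
\]
The self-adjoint part of $D^{2}=0$ is the equation $\nabla\psi=0$. Its
$(2,0)$-part is $\partial\theta=0$. Since $\varphi=2\theta-\psi$, we get
\begin{equation}\label{eq-Dphi}
\nabla\varphi=2\,\delbar\theta,\qquad
D\varphi=2\,(\theta\wedge\theta+\delbar\theta-\theta^{*}\wedge\theta^{*}).
\end{equation}
The metric is \emph{pluriharmonic} if $\delbar\theta=0$ and
$\theta\wedge\theta=0$. The three terms of $D\varphi$ have different
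types, so
\[
h\text{ is pluriharmonic}\quad\Longleftrightarrow\quad D\varphi=0 .
\]
The formation of $\varphi$ commutes with restriction to complex
submanifolds, so pluriharmonic metrics restrict to pluriharmonic metrics.
Pluriharmonic metrics on $V$ and $V'$ induce one on $\Hom(V,V')$, whose
form is $u\mapsto\varphi'u-u\varphi$.

The following is our only analytic input; see \cite{Co} and
\cite[Lemma~1.1 and Theorem~1]{Si1}.

\begin{corlette}
A flat bundle on a compact K\"ahler manifold admits a pluriharmonic metric
if and only if it is semisimple.
\end{corlette}

\begin{lem}\label{lem-parts}
Let $V$ be a flat bundle with a pluriharmonic metric on a compact K\"ahler
manifold $(Y,\omega)$, and let $\nabla^{*}$ be the formal adjoint of
$\nabla$.
\begin{enumerate}
\item[(a)] We have $\nabla^{*}\psi=0$ and $\nabla^{*}\varphi=0$.
\item[(b)] If a smooth section $u$ of $V$ satisfies $\nabla^{*}Du=0$, then
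$\nabla u=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $d=\dim Y$ and $\Omega=\omega^{d-1}/(d-1)!$. The complex linear
Hodge star is $\alpha\mapsto-i\alpha\wedge\Omega$ on $(1,0)$-forms and
$\alpha\mapsto i\alpha\wedge\Omega$ on $(0,1)$-forms. Hence
$*\psi=-i\varphi\wedge\Omega$ and $*\varphi=-i\psi\wedge\Omega$. Both are
$\nabla$-closed, since $d\Omega=0$, $\nabla\psi=0$ and, by
\eqref{eq-Dphi}, $\nabla\varphi=0$.

(b) As $\psi$ is self-adjoint and $\nabla^{*}\psi=0$, the real one-form
$h(\psi u,u)$ has divergence $2\re\langle\psi u,\nabla u\rangle$. The
integral of a divergence is zero. Therefore, in terms of $L^{2}$ products,
\[
\|\nabla u\|^{2}=\re\,(\nabla u+\psi u,\nabla u)
=\re\,(\nabla^{*}Du,u)=0.\qedhere
\]
\end{proof}

\subsection{Complex variations of Hodge structures}

\begin{defi}
A \emph{$\bbc$VHS} on $(V,D)$ consists of a flat Hermitian form $\Psi$ and
a smooth $\Psi$-orthogonal decomposition $V=\bigoplus_{p\in\bbz}V^{p}$,
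such that $(-1)^{p}\Psi$ is positive definite on $V^{p}$ and
\begin{equation}\label{eq-transversality}
D:A^{0}(V^{p})\longrightarrow
A^{1,0}(V^{p-1})\oplus A^{1}(V^{p})\oplus A^{0,1}(V^{p+1}).
\end{equation}
\end{defi}

Condition \eqref{eq-transversality} says that the filtrations
$\bigoplus_{k\geq p}V^{k}$ and $\bigoplus_{k\leq p}V^{k}$ are respectively
holomorphic and antiholomorphic, and that both satisfy Griffiths
transversality. We use the usual reformulation in terms of the Hodge
metric.

\begin{lem}\label{lem-hodge}
A $\bbc$VHS on $(V,D)$ is the same as a Hermitian metric $h$ together with
an $h$-orthogonal, $\nabla$-parallel decomposition $V=\bigoplus V^{p}$
such that $\theta$ maps $V^{p}$ to $V^{p-1}$.
\end{lem}

\begin{proof}
Let $C$ act on $V^{p}$ by $(-1)^{p}$, and relate $h$ and $\Psi$ by
$\Psi(u,v)=h(Cu,v)$. In both descriptions \eqref{eq-transversality} holds.
So $D=D_{0}+B$, where the connection $D_{0}$ preserves the degree $p$ and
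the one-form $B$ changes it by $\pm1$. Then
\[
(D\Psi)(u,v)=(D_{0}h)(Cu,v)+\bigl[h(BCu,v)-h(Cu,Bv)\bigr].
\]
The first term vanishes when $u,v$ have different degrees, and the bracket
vanishes when they have the same degree. Thus $\Psi$ is flat if and only
if $D_{0}$ is unitary and $B$ is self-adjoint, that is, if and only if
$D_{0}=\nabla$ and $B=\psi$.
\end{proof}

\section{The Gauss--Manin connection}\label{sec-GM}

Let $f:X\to S$ be smooth and projective with connected fibers, with $S$
smooth, and let $\gamma$ be a smooth path from $o$ to $s$. By Ehresmann's
theorem there is a smooth map $j:X_{o}\times[0,1]\to X$ such that $j_{0}$
is the inclusion and each $j_{t}$ is a diffeomorphism onto
$X_{\gamma(t)}$. We denote by a superscript $\gamma$ the transport of flat
bundles, homomorphisms and forms by $j_{1}:X_{o}\to X_{s}$. The
isomorphism class of $L^{\gamma}$ depends only on that of $L$ and on the
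homotopy class of $\gamma$. In particular $\pi_{1}(S,o)$ permutes the
isomorphism classes of local systems on $X_{o}$.

Analytically, the nonabelian Gauss--Manin connection is this transport
\cite[Section~8]{Si2}. This is also the definition with which
Theorem~\ref{thm-main} is stated in \cite[Section~1.2]{KP}. The only
property of a horizontal section that we use is
\begin{equation}\label{eq-horizontal}
a(s)\cong a(o)^{\gamma}\quad\text{for every path $\gamma$ from $o$ to $s$.}
\end{equation}
No compatibility between these isomorphisms is needed.

If $W$ is a flat bundle on $X$, then parallel transport along the curves
$t\mapsto j_{t}(y)$ identifies $j^{*}W$, as a flat bundle, with the
pullback of $W|_{X_{o}}$ to $X_{o}\times[0,1]$. At $t=1$ this identifies
$W|_{X_{s}}$ with $(W|_{X_{o}})^{\gamma}$.

\begin{lem}\label{lem-homotopy}
If $\alpha$ is a $D$-closed $\End W$-valued one-form on $X$, then
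$\alpha|_{X_{s}}-(\alpha|_{X_{o}})^{\gamma}$ is $D$-exact on $X_{s}$.
\end{lem}

\begin{proof}
With the identification just made, this is the homotopy formula
\[
j_{1}^{*}\alpha-j_{0}^{*}\alpha
=D\int_{0}^{1}(j^{*}\alpha)(\partial/\partial t)\,dt.\qedhere
\]
\end{proof}

\section{The main theorem}\label{sec-main}

\subsection{The Euler vector as a one-form}

In this subsection $Y$ is a compact K\"ahler manifold.

\begin{lem}\label{lem-natural}
Let $V$ and $V'$ be flat bundles on $Y$ with pluriharmonic metrics. Every
flat homomorphism $u:V\to V'$ satisfies $\varphi'u=u\varphi$.
\end{lem}

\begin{proof}
Since $Du=0$, Lemma~\ref{lem-parts}(b) for $\Hom(V,V')$ gives
$\nabla u=0$. Hence $\psi'u-u\psi=Du-\nabla u=0$. Now separate the $(1,0)$
and $(0,1)$ parts.
\end{proof}

Taking $u$ to be the identity, we see that $\varphi$ does not depend on the
pluriharmonic metric. By Corlette's theorem, every semisimple flat bundle
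$V$ on $Y$ therefore carries a canonical closed $\End V$-valued one-form
$\varphi_{V}$.

\begin{prop}\label{prop-criterion}
A flat bundle $V$ on $Y$ underlies a $\bbc$VHS if and only if it is
semisimple and $\varphi_{V}$ is $D$-exact.
\end{prop}

\begin{proof}
Given a $\bbc$VHS, take $h$ as in Lemma~\ref{lem-hodge} and let $Q$ act on
$V^{p}$ as multiplication by $p$. Then
\begin{equation}\label{eq-Q}
\nabla Q=0,\qquad[\theta,Q]=\theta,\qquad[\theta^{*},Q]=-\theta^{*}.
\end{equation}
Adding these equations gives $DQ=\varphi$. In particular $D\varphi=0$. So
$h$ is pluriharmonic, $V$ is semisimple, and $\varphi_{V}$ is exact.

Conversely, let $h$ be pluriharmonic and suppose that $DQ=\varphi$ for a
smooth section $Q$ of $\End V$. Then $\nabla^{*}DQ=0$ by
Lemma~\ref{lem-parts}(a), so $\nabla Q=0$ by Lemma~\ref{lem-parts}(b)
applied to $\End V$. What remains of $DQ=\varphi$ is $[\psi,Q]=\varphi$,
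and separating types gives \eqref{eq-Q}. Taking adjoints shows that
$Q^{*}$ also satisfies \eqref{eq-Q}. We may therefore replace $Q$ by
$(Q+Q^{*})/2$ and assume that it is self-adjoint.

Being parallel and self-adjoint, $Q$ has constant real eigenvalues
$\lambda$, and its eigenbundles $V_{\lambda}$ are orthogonal and
$\nabla$-parallel. By \eqref{eq-Q}, $\theta$ maps $V_{\lambda}$ to
$V_{\lambda-1}$. The bundles
\[
V^{p}=\bigoplus_{p\leq\lambda<p+1}V_{\lambda}
\]
thus define a $\bbc$VHS, by Lemma~\ref{lem-hodge}.
\end{proof}

\subsection{A warmup: local systems on the total space}

From now on $f:X\to S$ is as in Theorem~\ref{thm-orbit}, so that $X$ is a
smooth projective variety.

\begin{prop}\label{prop-summand}
Let $W$ be a semisimple local system on $X$ and let $L$ be a direct summand
of $W|_{X_{o}}$. If $L$ underlies a $\bbc$VHS, then so does $L^{\gamma}$
for every path $\gamma$ from $o$ to a point $s$.
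\end{prop}

\begin{proof}
By Corlette's theorem $W$ has a pluriharmonic metric. Let $\varphi$ be the
associated closed form on $X$. By Lemma~\ref{lem-homotopy} there is a
section $R$ of $\End W|_{X_{s}}$ with
\[
\varphi|_{X_{s}}-(\varphi|_{X_{o}})^{\gamma}=DR .
\]
Choose flat maps $\iota:L\to W|_{X_{o}}$ and $q:W|_{X_{o}}\to L$ with
$q\iota=1$. Their transports exhibit $L^{\gamma}$ as a summand of
$W|_{X_{s}}$. The local system $L$ is semisimple by
Proposition~\ref{prop-criterion}, hence so is $L^{\gamma}$. The metric on
$W$ is pluriharmonic on each fiber, so Lemma~\ref{lem-natural}, applied to
$\iota$ and to $\iota^{\gamma}$, gives
\[
\varphi_{L}=q\,(\varphi|_{X_{o}})\,\iota,\qquad
\varphi_{L^{\gamma}}=q^{\gamma}\,(\varphi|_{X_{s}})\,\iota^{\gamma}.
\]
Consequently
\[
\varphi_{L^{\gamma}}=(\varphi_{L})^{\gamma}+D(q^{\gamma}R\,\iota^{\gamma}).
\]
By Proposition~\ref{prop-criterion} the form $\varphi_{L}$ is exact. Hence
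$\varphi_{L^{\gamma}}$ is exact, and the same proposition shows that
$L^{\gamma}$ underlies a $\bbc$VHS.
\end{proof}

\subsection{A reduction: the general case}

\begin{lem}\label{lem-extend}
Suppose that $f$ has a section $\xi$. Let $L$ be a semisimple local system
on $X_{o}$ whose isomorphism class has finite orbit under $\pi_{1}(S,o)$.
Then $L$ is a direct summand of $W|_{X_{o}}$ for some semisimple local
system $W$ on $X$.
\end{lem}

\begin{proof}
Put $\pi=\pi_{1}(X_{o},\xi(o))$ and $G=\pi_{1}(S,o)$. The section splits
the homotopy exact sequence of $f$, so $\pi_{1}(X,\xi(o))=\pi\rtimes G$.
Transport around loops in $S$ twists representations of $\pi$ by the
conjugation action of $G$.

Let $n$ be the rank of $L$, and let $L_{1},\dots,L_{r}$ represent its
orbit. Conjugation by $G$ permutes the annihilators of the $L_{k}$ in the
group algebra $\bbc[\pi]$, so it preserves their intersection $I$. Hence
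$\pi\rtimes G$ acts linearly on $A=\bbc[\pi]/I$ by
\[
(\delta g)\cdot b=\delta\,(gbg^{-1}),\qquad
\delta\in\pi,\quad g\in G,\quad b\in A .
\]
As a $\pi$-module, $A$ embeds in
$\bigoplus_{k}\End(L_{k})\cong\bigoplus_{k}L_{k}^{\oplus n}$, where $\pi$
acts by left multiplication. So $A$ is finite dimensional and semisimple
over $\pi$. A basis of $L$ gives a surjection of $\pi$-modules
$A^{\oplus n}\to L$, which therefore splits.

Let $W$ be the direct sum of the factors in a composition series of the
$(\pi\rtimes G)$-module $A^{\oplus n}$. Then $W$ is semisimple. The series
splits over $\pi$, so $W\cong A^{\oplus n}$ as a $\pi$-module, and $L$ is
a summand of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-orbit}]
Pull the family back along $f$ itself. The new family $X\times_{S}X\to X$
has a smooth connected projective base, and the diagonal is a section. Its
fiber over $x$ is $X_{f(x)}$, and transport along a path in $X$ is
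transport along the image path in $S$. Every path starting at $o$ lifts to
a path starting at a fixed point of $X_{o}$. So we may assume that $f$ has
a section. Now $L$ is semisimple by Proposition~\ref{prop-criterion}, and
we apply Lemma~\ref{lem-extend} and Proposition~\ref{prop-summand}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose first that $S$ is smooth. By \eqref{eq-horizontal} for loops,
$\pi_{1}(S,o)$ fixes the isomorphism class of $a(o)$. By
Theorem~\ref{thm-orbit}, $a(s)\cong a(o)^{\gamma}$ underlies a $\bbc$VHS.
If $S$ is singular, join $o$ to $s$ by a chain of irreducible projective
curves, and apply the smooth case in turn to the pullbacks of $f$ and $a$
to their normalizations.
\end{proof}

\begin{rem}
In Theorem~\ref{thm-orbit} the compactness of $S$ served only to produce a
pluriharmonic metric on $W$. By a theorem of Jost--Zuo and Mochizuki, every
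semisimple local system on a smooth quasi-projective variety has such a
metric \cite[Part~5]{Mo}. If this is quoted in the first line of the proof
of Proposition~\ref{prop-summand}, the same argument gives both theorems
over a smooth connected quasi-projective base. That case was raised as a
question in \cite[Section~1.2]{KP}; see \cite{EK} for earlier results on
it.
\end{rem}

\begin{thebibliography}{HSYZ}

\bibitem[Co]{Co} K.~Corlette, \emph{Flat $G$-bundles with canonical
metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem[Da]{Da} J.~Daniel, \emph{Loop Hodge structure and harmonic
bundles}, arXiv:1511.06258.

\bibitem[De]{De} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres
de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES
\textbf{35} (1968), 107--126.

\bibitem[EK]{EK} H.~Esnault and M.~Kerz, \emph{A non-abelian version of
Deligne's Fixed Part Theorem}, arXiv:2408.13910.

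\bibitem[Gr]{Gr} P.~Griffiths, \emph{Periods of integrals on algebraic
manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem[Hi]{Hi} N.~Hitchin, \emph{The self-duality equations on a Riemann
surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem[HM]{HM} G.~Hochschild and G.~D.~Mostow, \emph{Extensions of
representations of Lie groups and Lie algebras, I}, Amer. J. Math.
\textbf{79} (1957), 924--942.

\bibitem[HSYZ]{HSYZ} T.~Hu, R.~Sun, J.~Yang and K.~Zuo,
\emph{Isomonodromic deformations of Higgs bundles and characterization of
the non-abelian Noether--Lefschetz locus}, arXiv:2606.18768.

\bibitem[JZ]{JZ} J.~Jost and K.~Zuo, \emph{Representations of fundamental
groups of algebraic manifolds and their restrictions to fibers of a
fibration}, arXiv:math/0010296.

\bibitem[KP]{KP} L.~Katzarkov and T.~Pantev, \emph{Nonabelian $(p,p)$
classes}, arXiv:math/9903163.

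\bibitem[LL]{LL} A.~Landesman and D.~Litt, \emph{Canonical representations
of surface groups}, arXiv:2205.15352.

\bibitem[Mo]{Mo} T.~Mochizuki, \emph{Asymptotic behaviour of tame harmonic
bundles and an application to pure twistor $D$-modules}, Mem. Amer. Math.
Soc. \textbf{185} (2007), nos.~869 and 870.

\bibitem[Pe]{Pe} A.~Petrov, \emph{Geometrically irreducible $p$-adic local
systems are de Rham up to a twist}, Duke Math. J. \textbf{172} (2023).

\bibitem[Si1]{Si1} C.~Simpson, \emph{Higgs bundles and local systems},
Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem[Si2]{Si2} C.~Simpson, \emph{Moduli of representations of the
fundamental group of a smooth projective variety, II}, Publ. Math. IH\'ES
\textbf{80} (1994), 5--79.

\bibitem[Sp]{Sp} M.~Spinaci, \emph{Deformations of twisted harmonic maps
and variation of the energy}, arXiv:1310.7694.

\end{thebibliography}

\end{document}
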